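\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ent}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\title{One mobile cluster is enough: hydrodynamics and relaxation\\ of the Porous Medium Model from arbitrary configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Porous Medium Model on $\Z$ has frozen configurations of every density up to $1/3$. We prove that a single mobile pair of particles melts them in a time negligible on the diffusive scale. If deterministic initial configurations have a profile whose support is an interval, and one mobile pair in its interior, then the system is in local equilibrium at all positive times and follows the porous medium equation. No entropy bound, regularity or lower bound on the profile is assumed, and the dynamics is not perturbed. We also derive the equation obeyed by all hydrodynamic limit points when no mobile pair is assumed, and we find the long-time limit of every translation invariant initial law.
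\end{abstract}

\section{Introduction}

In the Porous Medium Model (PMM), the occupation variables at $x$ and $x+1$ are exchanged at rate $\eta(x-1)+\eta(x+2)$. It is a basic example of the non-cooperative kinetically constrained lattice gases studied in \cite{BT,Shapira}. Gon\c calves, Landim and Toninelli \cite{GLT} proved that on the torus its density follows the porous medium equation
\begin{equation}\label{e:PME}
\partial_t\rho=\partial_x^2(\rho^2).
\end{equation}
They assume that the initial profile is smooth and bounded away from $0$ and $1$, and that the initial law is within relative entropy $o(N)$ of a product measure. To treat general initial laws they add slow unconstrained jumps. The preprint \cite{BCSS} considers product initial laws with vanishing profiles, but its authors report a gap in the proof. See \cite[Problem 8.1]{HT} for the wider context.

With hydrodynamics as one motivation, Blondel \cite{Blondel} showed that every stationary measure on $\Z$ is a mixture of Bernoulli measures and of a measure carried by frozen configurations. Below density $1/3$ there are thus two local phases, one fluid and one frozen. The classification does not say which of them the dynamics selects. This is the obstacle to a hydrodynamic limit from general initial data, and to convergence to equilibrium.

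We show that the fluid phase is selected. One mobile pair inside a connected support is enough for \eqref{e:PME} to hold from time $0$ (Theorem~\ref{t:hydro}). For example, move one particle of $\dots100100100\dots$ by one site. Then for every $t>0$, at time $tN^2$ the whole of $[-N,N]$ is in Bernoulli$(1/3)$ equilibrium as $N\to\infty$. Long-time limits follow (Theorem~\ref{t:long}). We know of no earlier result of either kind for the unperturbed model at low density without an assumption of initial local equilibrium.

The proof has a macroscopic and a microscopic part. The first is Theorem~\ref{t:limit}, which says that a region that has melted never freezes again; it is proved in Section~\ref{s:limit}. A single pair is invisible at that level. We therefore show, in Lemma~\ref{l:front}, that a frozen background cannot keep active particles away from a nearby site; this is proved in Section~\ref{s:front}. Section~\ref{s:proof} combines the two statements across scales. Both rest on the entropy estimates of Section~\ref{s:facts}.

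Several tools are borrowed. The local entropy inequality follows Holley and Stroock \cite{HS} and Fritz \cite{Fritz}; see also \cite{LY,Blondel}. Block estimates come from \cite{GPV}, and paths of a mobile cluster from \cite{BT,GLT}. Young measures are used as in \cite{Funaki}, the comparison of microscopic and macroscopic entropy is in the spirit of \cite{Kosygina}, and Lemma~\ref{l:chain} is a commutator estimate in the manner of \cite{DL}.

\section{Model and results}
\subsection{Notations and definitions}

Let $\Omega=\{0,1\}^\Z$, $\Lambda_n=[-n,n]\cap\Z$ and $\eta(A)=\sum_{x\in A}\eta(x)$. For $\rho\in[0,1]$, $\mu_\rho$ is the Bernoulli product measure and $\ent(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. The process $(\eta_t)$ has generator
\[
\cL f(\eta)=\sum_{x\in\Z}c_x(\eta)\,[f(\eta^{x})-f(\eta)],\qquad c_x(\eta)=\eta(x-1)+\eta(x+2),
\]
where $\eta^x$ is $\eta$ with the values at $x$ and $x+1$ exchanged. We build it from marked Poisson clocks of rate $2$ on the bonds. The model is gradient:
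\begin{equation}\label{e:gradient}
\cL\eta(x)=h_{x+1}+h_{x-1}-2h_x,\qquad h_x=\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x+1).
\end{equation}

\begin{definition}
Two particles at distance $1$ or $2$ form a \emph{mobile cluster} and are \emph{active}. A configuration with no active particle is \emph{frozen}, and $\cF$ is the set of frozen configurations. A site $y$ is \emph{touched} when an active particle is within distance $3$ of it, and $\tau_y$ is the first time this happens.
\end{definition}
A particle that jumps is active just before and just after its jump. In what follows $N\to\infty$ along any sequence of reals, and $\P$ is the law of the process started from a deterministic configuration $\eta^N$.

\begin{definition}
The sequence $(\eta^N)$ has \emph{profile} $\rho_0:\R\to[0,1]$ if $\eta^N(\lfloor N\cdot\rfloor)\to\rho_0$ weakly-$*$. A point $x\in\R$ is a \emph{seed} if $\eta^N$ has an active particle within distance $o(N)$ of $Nx$. We write $O$ for the interior of the support of the measure $\rho_0(x)dx$.
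\end{definition}

A solution of \eqref{e:PME} is a $[0,1]$-valued $\rho$ with $\rho_t=\rho_0+\partial_x^2\int_0^t\rho_s^2ds$ for all $t$. It is unique.\footnote{If $z=\int_0^t(\rho^2-\tilde\rho^2)$ for two solutions, then $\partial_tz=(\rho+\tilde\rho)z''$, so $2z''\partial_tz\ge(\partial_tz)^2$. An integration by parts gives $\frac d{dt}\int z'^2e^{-|x|}\le\int z'^2e^{-|x|}$, whence $z''=0$.} Primes on functions denote space derivatives, and $C$ is a constant that may change from line to line.

\subsection{Main results}

\begin{theorem}\label{t:hydro}
Let $(\eta^N)$ have profile $\rho_0$. Assume that the support of $\rho_0$ is an interval with a seed in its interior. More generally, assume that almost every $x$ with $\rho_0(x)>0$ is a seed or lies in a component of $O$ that contains a seed. Let $\rho$ be the solution of \eqref{e:PME} starting from $\rho_0$. Then for all $t>0$, $\varphi\in C_c(\R)$ and local functions $f$,
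\begin{equation}\label{e:loceq}
\frac1N\sum_{x\in\Z}\varphi(x/N)\,f\big(\eta_{tN^2}(x+\cdot)\big)\longrightarrow\int\varphi(x)\,\mu_{\rho_t(x)}(f)\,dx\quad\text{in probability.}
\end{equation}
\end{theorem}

We say that $\eta$ has density $\alpha=\alpha(\eta)$ if $\eta([0,n])/n$ and $\eta([-n,0])/n$ both tend to $\alpha$.

\begin{theorem}\label{t:long}
\begin{enumerate}
\item If $\eta_0\notin\cF$ is deterministic and has density $\alpha>0$, the law of $\eta_t$ converges to $\mu_\alpha$ as $t\to\infty$ outside a set of times of density zero.
\item If $\eta_0$ has a translation invariant law $\nu$, the law of $\eta_t$ converges as $t\to\infty$ to $\nu(\cdot\cap\cF)+\int_{\cF^c}\mu_{\alpha(\eta)}\,\nu(d\eta)$.
\end{enumerate}
\end{theorem}

The last theorem needs no seed. Define the density, the activity and the accumulated activity by
\[
\rho^N_t(x)=\eta_{tN^2}(\lfloor Nx\rfloor),\qquad a^N_t(x)=\rho^N_t(x)\rho^N_t(x+1/N),\qquad w^N_t=\int_0^ta^N_s\,ds .
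\]
The last one plays the role of the Baiocchi transform in the Stefan problem. Convergence of $(\rho^N,a^N)$ means that, for all $\varphi\in L^1(\R)$, $\int\varphi\rho^N_t$ converges locally uniformly in $t$ and $\int\varphi a^N_t$ converges in $L^1_{loc}(dt)$.

\begin{theorem}\label{t:limit}
Let $(\eta^N)$ have profile $\rho_0$, and let $E_N$ be any events with $\log\P(E_N)=o(N)$. Under $\P(\cdot\,|E_N)$ the pairs $(\rho^N,a^N)$ are tight. In every limit point, almost surely, $w_t=\int_0^ta_sds$ satisfies
\begin{equation}\label{e:melt}
\rho_t=\rho_0+w_t'',\qquad \partial_tw=\rho^2\,\one_{\{w>0\}},
\end{equation}
and, for all $t>0$,
\begin{equation}\label{e:phases}
\rho_t>0\ \text{ a.e.\ on }\{w_t>0\},\qquad \rho_t=\rho_0\le\tfrac12\ \text{ a.e.\ on }\{w_t=0\}.
\end{equation}
\end{theorem}

We take $w$ continuous. Since $w_t\ge0$ and $|w_t''|\le1$,
\begin{equation}\label{e:w}
\sqrt{w_t}\text{ is $1$-Lipschitz},\qquad w_t(x)\le\tfrac12\operatorname{dist}(x,\{w_t=0\})^2 .
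\end{equation}

\begin{remark}
Theorem~\ref{t:hydro} fails without a seed, since frozen configurations do not move. A seed outside the support is not enough either. A lone pair at macroscopic distance from a frozen island performs a random walk, and the profile stays put for a time of order $N^2$. We do not determine when such an island melts. We also do not know whether the exceptional times in Theorem~\ref{t:long}(1) can be removed.
\end{remark}

\section{Facts about entropy and connections}\label{s:facts}

For a finite measure $q$ on $\Omega$ and a finite interval $\Lambda$, let $q^\Lambda$ be the marginal on $\Lambda$. Set
\[
D^\Lambda_x(q)=\sum_{\sigma\in\{0,1\}^\Lambda}c_x(\sigma)\Big(\sqrt{q^\Lambda(\sigma^x)}-\sqrt{q^\Lambda(\sigma)}\Big)^2,\qquad D^\Lambda(q)=\sum_{x:\,[x-1,x+2]\subset\Lambda}D_x^\Lambda(q).
\]
These quantities are convex and homogeneous in $q$, hence non-decreasing in $\Lambda$. With $S$ the Shannon entropy and $L\ge4$ an integer, let
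\[
\cS_L(q)=\sum_{n=1}^L\omega_nS(q^{\Lambda_n}),\qquad \omega_n=\frac{L-n}{2L^2}.
\]
Put $\omega_n=0$ for other $n$. Then $\sum\omega_n\le1/4$ and $0\le\cS_L\le L$.

\begin{lemma}\label{l:entropy}
There is a universal $C$ with the following property. Take any initial law and any event $E$ with $\P(E)>0$, and let $q_t$ be the law of $\eta_t$ given $E$. Then for $s<t$,
\begin{equation}\label{e:entropy}
\frac1C\int_s^tD^{\Lambda_{L/2}}(q_r)\,dr\le\cS_L(q_t)-\cS_L(q_s)+\frac{C(t-s)}L+\log\frac1{\P(E)} .
\end{equation}
In particular, for every interval $\Lambda$ of length at most $L$,
\begin{equation}\label{e:dirichlet}
\int_0^tD^\Lambda(q_r)\,dr\le C\Big(L+\frac tL+\log\frac1{\P(E)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_r=q_r+\eps\mu_{1/2}$ with $0<\eps\le1$, and $G_r(\eta)=\sum_n\omega_n\log p_r^{\Lambda_n}(\eta)$. This is a local function, Lipschitz in $r$. The exponential of
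\[
G_t(\eta_t)-G_s(\eta_s)-\int_s^t(\partial_rG_r+e^{-G_r}\cL e^{G_r})(\eta_r)\,dr
\]
has mean $1$. By Jensen's inequality, the mean of this expression given $E$ is at most $\log(1/\P(E))$. As $\eps\to0$ we have $q_r(G_r)\to-\cS_L(q_r)$, while $\int_s^tq_r(\partial_rG_r)dr=-\eps\mu_{1/2}(G_t-G_s)\to0$. Also $\mu_{1/2}(e^{-G}\cL e^G)\ge\mu_{1/2}(\cL G)=0$. It is therefore enough to prove, at a fixed time,
\begin{equation}\label{e:static}
p(e^{-G}\cL e^G)\le-\frac12\sum_n\omega_nD^{\Lambda_n}(p)+\frac CL .
\end{equation}

By symmetry consider a bond $\{x,x+1\}$ with $0\le x<L$. Let $g_n(\eta)=p^{\Lambda_n}(\eta^x)/p^{\Lambda_n}(\eta)$, which equals $1$ for $n<x$. By convexity of the exponential,
\[
e^{G(\eta^x)-G(\eta)}-1\le\sum_{n\ge x+2}2\omega_n(\sqrt{g_n}-1)+\frac14\sum_{n\in\{x,x+1\}}(g_n^{4\omega_n}-1).
\]
Multiply by $c_x$ and integrate against $p$. The first sum gives exactly $-\sum_{n\ge x+2}\omega_nD_x^{\Lambda_n}(p)$.

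For a term of the second sum write $g=g_n$, $\beta=4\omega_n\le1$, $\Lambda=\Lambda_{x+2}$, $A=p^\Lambda(\sigma)$ and $B=p^\Lambda(\sigma^x)$. Pairing $\sigma$ with $\sigma^x$ gives
\[
p\big(c_x(g^\beta-1)\big)=\sum_{\sigma:\,g>1}c_x\big[(A-B)(1-g^{-\beta})+A(g^\beta+g^{-\beta}-2)\big].
\]
For $g>1$ we have $1-g^{-\beta}\le\beta\sqrt g$ and $g^\beta+g^{-\beta}-2\le\beta^2g$. Also $A-B\le2\sqrt A\,|\sqrt A-\sqrt B|$. On $\{g>1\}$ the restriction of $\sigma^x$ to $\Lambda_n$ is a fixed involution (a flip or an exchange) of the restriction of $\sigma$. Hence $\sum_{g>1}Ag\le p(\Omega)\le2$. By Cauchy--Schwarz, the second sum contributes at most
\[
C\,\frac{L-x}{L^2}\sqrt{D^\Lambda_x(p)}+\frac C{L^2}.
\]
If $x\ge L-2$, this is $O(L^{-2})$. Otherwise $\sum_{n\ge x+2}\omega_n\ge(L-x)^2/(18L^2)$, and it is at most $\frac12\sum_{n\ge x+2}\omega_nD^{\Lambda_n}_x(p)+CL^{-2}$. Summing over the bonds proves \eqref{e:static}.
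\end{proof}

Let $B$ be an interval of $k$ sites. The \emph{class} $[\sigma]$ of $\sigma\in\{0,1\}^B$ is the set of configurations reachable from $\sigma$ by jumps inside $B$ that are allowed when $B^c$ is empty. We use the following fact \cite[Lemma 1]{Blondel}:
\begin{equation}\label{e:connect}
\text{configurations on $B$ with a mobile cluster and the same number of particles form one class.}
\end{equation}
All other classes are singletons. Let $R_B,M_B,H_B$ be the averages over $x\in B$ of $\eta(x)$, $\eta(x)\eta(x+1)$ and $h_x$. Set
\[
U_B=\sqrt{M_B},\qquad V_B=|H_B-U_B^2|+U_B|R_B-U_B|+\big|k^{-1}\log\#[\eta_{|B}]-\ent(U_B)\big| .
\]
One should think of $U_B$ as the density of the fluid phase.

\begin{lemma}\label{l:blocks}
There are $\eps_k\to0$ and $C_k\ge1$ such that the following holds for every probability measure $q$, whenever $\Lambda$ is large enough for the right-hand sides to be defined.
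\begin{enumerate}
\item $q(V_B)\le\eps_k+C_k\sum_{x\in B}D^\Lambda_x(q)$.
\item $S_q\big(\eta_{|B}\,\big|\,[\eta_{|B}],\eta_{|\Lambda\setminus B}\big)\ge q(\log\#[\eta_{|B}])-1-C_k\sum_{x\in B}D^\Lambda_x(q)$.
\item For $r\ge1$, $q\big((U_B-U_{B+r})^2\big)\le Cr\sum_{x=\min B}^{\max B+r}D^\Lambda_x(q)+Ck^{-1/2}$, with $C$ universal.
\end{enumerate}
\end{lemma}

\begin{proof}
For a law $p$ on $\{0,1\}^B$, let $D^\circ(p)$ be the analogue of $D^\Lambda$ for the bonds inside $B$ with empty boundary condition. It vanishes exactly when $p$ is constant on each class. If $p$ is the law of $\eta_{|B}$ given $\eta_{|\Lambda\setminus B}$, the mean of $D^\circ(p)$ is at most $\sum_{x\in B}D_x^\Lambda(q)$.

By compactness, it suffices to check (1) and (2), with strict inequality, when $D^\circ(p)=0$. For (2) this is clear. For (1), $V_B=o(1)$ if $B$ has no mobile cluster. A class with a cluster and $j$ particles has between $\binom{k-2}{j-2}$ and $\binom kj$ elements. So $k^{-1}\log\#[\sigma]=\ent(j/k)+o(1)$, and the class has $\mu_{j/k}$-probability at least $k^{-C}$. Exponential concentration under $\mu_{j/k}$ then shows that $M_B$ and $H_B$ are $(j/k)^2+o(1)$ in mean on the class, uniformly in $j$.

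For (3), let $f=\sqrt{q^\Lambda}$ and $\chi_x=\sigma(x)\sigma(x+1)$. The move $110\to101\to011$ uses two allowed jumps. So a pair $11$ can be carried from $x$ to $x+r$, the word in between being shifted by two sites. This defines a bijection $\Psi_x$ from $\{\chi_x=1\}$ onto $\{\chi_{x+r}=1\}$. The intermediate maps are injective too, so by the triangle inequality
\[
\sum_\sigma\chi_x(f\circ\Psi_x-f)^2\le C\mathcal D\quad(x\in B),\qquad\text{where }\mathcal D=r\sum_{z=\min B}^{\max B+r}D_z^\Lambda(q).
\]
Write $M=M_B$, $\tilde M=M_{B+r}$, $\delta=k^{-1/2}$ and $\phi=(M-\tilde M)/(M+\tilde M+\delta)$. The map $\Psi_x$ changes $M$ and $\tilde M$ by $O(1/k)$, hence $\phi$ by $O(\delta)$. Therefore
\[
X:=q\big(\phi(M-\tilde M)\big)=\frac1k\sum_{x\in B}\sum_\sigma\chi_x\,\phi\,(f^2-f^2\circ\Psi_x)+O(\delta)\le C\sqrt{\mathcal D}\sqrt{q\big(\phi^2(M+\tilde M)\big)+\delta}+C\delta .
\]
Since $q(\phi^2(M+\tilde M))\le X$, we get $X\le C\mathcal D+C\delta$. Finally $(U_B-U_{B+r})^2\le2\phi(M-\tilde M)+\delta$.
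\end{proof}

\section{Proof of Theorems~\ref{t:hydro} and \ref{t:long}}\label{s:proof}

We use Theorem~\ref{t:limit} and the next two lemmas, whose proofs are in Sections~\ref{s:limit} and \ref{s:front}.

\begin{lemma}\label{l:front}
There is a universal $C$ such that, for every initial configuration, $b\in\Z$, $L\ge1$ and $t>0$,
\[
\E\Big[\one_{\{\tau_b>t\}}\int_0^t\one\{\eta_s\text{ has an active particle within distance $L$ of }b\}\,ds\Big]\le CL(L+\sqrt t).
\]
\end{lemma}

\begin{lemma}\label{l:loceq}
If $(\rho^N,a^N)\to(\rho,\rho^2)$ in probability with $\rho$ deterministic, then \eqref{e:loceq} holds for all $t>0$.
\end{lemma}

\subsection{A packed block grows to macroscopic size}

\begin{lemma}\label{l:growth}
For $c\in(0,1]$ there are $T_c$ and $\ell_c$ with the following property. Let $\ell\ge\ell_c$ be an integer and $L\ge\ell$. Suppose $\eta_0=1$ on $\Lambda_\ell$ and $\eta_0(\Lambda_r)\ge cr$ for all integers $r\in[\ell,L]$. Then, with probability at least $1-3/\ell$,
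\[
\int_0^{T_cL^2}\sum_{|x|\le L}\eta_s(x)\eta_s(x+1)\,ds\ge L^3/4 .
\]
\end{lemma}

\begin{proof}
We first choose $T=T_c$ so that every limit in Theorem~\ref{t:limit} with $\int_{-1}^1\rho_0\ge c$ satisfies
\begin{equation}\label{e:pdegrowth}
w_s>0\text{ a.e.\ on }[-1,1]\text{ for all }s>s_0\quad\Longrightarrow\quad\int_{-1}^1w_{s_0+T}>16 .
\end{equation}
If the conclusion fails, \eqref{e:w} gives $w_s(x)\le(4+|x|)^2$ for $s\le s_0+T$. Let $m=1+33/c$ and $u_s=\rho_s\one_{\{w_s>0\}}=w_s''+\rho_0\one_{\{w_s>0\}}$. For $s_0<s<s_0+T$,
\[
\int(m-|x|)_+u_s\ge-2w_s(0)+c(m-1)\ge1,\qquad\text{so}\qquad\int_{-m}^mu_s^2\ge m^{-3}.
\]
Integrating in $s$ gives $Tm^{-3}\le2m(4+m)^2$, which is false for large $T$.

For an integer $N$ let $G_N=\{\int_{-1}^1w^N_T\ge2\}$, so that $G_{2N}=\{\int_{-2}^2w^N_{4T}\ge16\}$. We claim that, for large $N$,
\[
\eta_0=1\text{ on }\Lambda_N\ \Rightarrow\ \P(G_N^c)\le\frac1N,\qquad\qquad\eta_0(\Lambda_N)\ge cN\ \Rightarrow\ \P(G_N\setminus G_{2N})\le\frac1N .
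\]
Otherwise take a sequence of counterexamples that has a profile, and apply Theorem~\ref{t:limit} with $E_N$ the event in question. In the first case $\rho_0=1$ on $[-1,1]$. By \eqref{e:phases}, \eqref{e:pdegrowth} applies with $s_0=0$, contradicting $\int_{-1}^1w_T\le2$. In the second case $\int_{-1}^1w_T\ge2>4/3$, so $w_T$ has no zero in $[-1,1]$ by \eqref{e:w}. Then \eqref{e:pdegrowth} applies with $s_0=T$, contradicting $\int_{-2}^2w_{4T}\le16$.

Hence, with probability at least $1-3/\ell$, $G_N$ holds for all $N=2^i\ell\le L$. The largest such $N$ exceeds $L/2$.
\end{proof}

\subsection{A region that does not melt contains untouched sites}

Fix $x_0\in\R$, $t>0$, $c\in(0,1/7)$ and $0<\gamma<\eps$. Let $I_\eps=[x_0-4\eps,x_0+4\eps]$. Let $\cE$ be the open set of paths such that
\[
\inf_{s\le t}\ \inf_{J}\int_J\rho_s>7c\eps\qquad\text{and}\qquad\int_{I_\eps}w_{t+2T_c\gamma^2}<\gamma^3/4,
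\]
where $J$ runs over the subintervals of $I_\eps$ of length $\eps$. Let $\cE_N=\{(\rho^N,a^N)\in\cE\}$.

\begin{lemma}\label{l:barrier}
There are deterministic sites $b_N^-\in N[x_0-2\eps,x_0-\eps]$ and $b^+_N\in N[x_0+\eps,x_0+2\eps]$ such that $\P(\cE_N,\ \tau_{b^-_N}\wedge\tau_{b^+_N}\le tN^2)\to0$.
\end{lemma}

\begin{proof}
Let $\xi$ be $x_0-2\eps$ or $x_0+\eps$, and put $y_-=\lceil\xi N\rceil$, $y_+=\lfloor(\xi+3\eps)N\rfloor$. We may assume that $\eta^N$ satisfies the first condition of $\cE$ at $s=0$, since otherwise $\cE_N$ is empty.

\emph{Sites with mass at all scales.} We find them as in Riesz's rising sun lemma. Define a height function by $Y_0(y_-)=0$, by $Y_s(y+1)-Y_s(y)=\eta_s(y)-2c$, and by the rule that a jump across $\{y-1,y\}$ changes $Y$ only at $y$. Call \emph{levels} the multiples $j$ of $\sqrt N$ in $(0,c\eps N/2)$, and set
\[
y_j(s)=\max\{y\le y_+:Y_s(y)\le j\}.
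\]
Since $Y_0\ge c\eps N-O(1)$ on $[(\xi+\eps)N,y_+]$, we have $y_j(0)\in[y_-,(\xi+\eps)N]$.

Let $t_j$ be the first time $s$ at which $y_j(s)$ is touched, and let $z_j=y_j(t_j)$. A site is touched just before and just after its height changes. Hence $y_j$ is constant on $[0,t_j)$, $t_j\le\tau_{y_j(0)}$, and the height at $y_j(0)$ is still in $(j-1,j]$ at time $t_j$. In particular $z_j\ge y_-$.

Say that $j$ is \emph{tried} if $t_j\le tN^2$ and $z_j\le(\xi+2\eps)N$. On $\cE_N$ the first condition implies the second, because then $Y_{t_j}\ge j+c\eps N-O(1)$ on $[(\xi+2\eps)N,y_+]$. If $j$ is tried, then $Y_{t_j}(z_j)\in(j-1,j]$ and
\begin{equation}\label{e:loaded}
\eta_{t_j}(z_j+\Lambda_r)\ge2cr\qquad\text{for all integers }1\le r\le\gamma N .
\end{equation}

\emph{Each trial may produce a packed block.} Fix $\ell\ge\ell_c$ and an integer $K\ge5$ with $2cK\ge2\ell+1$. At time $t_j$ the window $z_j+\Lambda_K$ holds a mobile cluster and at least $2cK$ particles. By \eqref{e:connect}, a bounded sequence of allowed jumps packs these particles on the sites nearest to $z_j$. Call the trial a \emph{success} if, during $(t_j,t_j+1]$:
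\begin{itemize}
\item the clocks of the bonds meeting the window produce this sequence and no other ring;
\item for $K<r\le N^{1/4}$, the two bonds leaving $z_j+\Lambda_r$ ring at most $cr$ times in total.
\end{itemize}
Given the past, this has probability at least some $p=p(c,\ell)>0$.

Let $\mathcal R$ be the event that no bond of $NI_\eps$ rings more than $N^{1/8}$ times in a unit time interval before $tN^2+1$. Then $\P(\mathcal R)\to1$. On $\mathcal R$, by \eqref{e:loaded}, a success leaves a configuration that satisfies the hypotheses of Lemma~\ref{l:growth} around $z_j$, with $L=\gamma N$. Let $\sigma$ be the first time these hypotheses hold around some site of $[y_-,(\xi+2\eps)N]$. By the strong Markov property and the second condition of $\cE$,
\[
\P(\cE_N,\ \sigma\le tN^2+1)\le3/\ell .
\]

\emph{Few trials precede the first success.} Order the trials by starting time, breaking ties by level. Discard a trial if the space-time box of clocks it uses meets that of an earlier trial. On $\mathcal R$ none is discarded. Indeed, if $|t_j-t_{j'}|\le1$, the heights at $z_j$ and $z_{j'}$ differ at time $t_j$ by at least $\sqrt N-N^{1/8}-1$, so $|z_j-z_{j'}|\ge\sqrt N/2$.

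Attach to the $i$-th retained trial a process equal to $1-p$ before it starts, and to its conditional probability of failure afterwards. These processes are supermartingales driven by disjoint sets of clocks, so the product of the first $n$ is a supermartingale. Thus the first $n$ retained trials occur and all fail with probability at most $(1-p)^n$. It follows that
\[
\sum_j\P\big(\cE_N,\ \mathcal R,\ \sigma>tN^2+1,\ \tau_{y_j(0)}\le tN^2\big)\le1/p .
\]
The number of levels diverges. So the average over $j$ of $\P(\cE_N,\tau_{y_j(0)}\le tN^2)$ has upper limit at most $3/\ell$, for every $\ell$. Take for $b^\pm_N$ the site $y_j(0)$ that minimizes this probability.
\end{proof}

Suppose that $x_0$ is a seed. As long as $b_N^\pm$ are untouched, there is an active particle between them. Lemma~\ref{l:front} with $L=4\eps N$ then gives
\begin{equation}\label{e:trap}
\limsup_N\P(\tau_{b^-_N}\wedge\tau_{b^+_N}>tN^2)\le C\eps(\eps+\sqrt t)/t .
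\end{equation}

\subsection{Activity crosses the support instantly}

\begin{lemma}\label{l:seed}
Let $x_0\in O$ be a seed and $\beta>0$. The Lebesgue measure of the set of $s\le1$ such that $\eta_{sN^2}$ has no active particle within distance $\beta N$ of $Nx_0$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
Take a limit point of $(\rho^N,a^N)$, and let $I=(x_0-\beta/2,x_0+\beta/2)$ and $t>0$. Let $\eps$ be so small that $I_\eps\subset I\cap O$. Choose $c$ so that $\inf_J\int_J\rho_0>7c\eps$, then $\gamma<\eps$ with $2T_c\gamma^2\le t$. If $w_{2t}=0$ on $I$, then $\rho_s=\rho_0$ on $I$ for $s\le2t$, and the path is in $\cE$. As $\cE$ is open, Lemma~\ref{l:barrier} and \eqref{e:trap} bound the probability of this event by $C\eps(\eps+\sqrt t)/t$.

Let $\eps\to0$. We find that almost surely, for all $s>0$, $w_s$ does not vanish identically on $I$. By \eqref{e:melt} and \eqref{e:phases}, $\int_Ia_s>0$ for a.e.\ $s$. The convergence of $\int_Ia^N_s$ in $L^1(ds)$ concludes the proof.
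\end{proof}

\begin{lemma}\label{l:spread}
Let $I$ be a component of $O$ that contains a seed $x_0$. If $b_N/N$ stays in a compact subset of $I$, then $\tau_{b_N}/N^2\to0$ in probability.
\end{lemma}

\begin{proof}
We may assume $b_N/N\to b$. Fix a large $n$ and let $\beta=(|b-x_0|+1)/n$. Take sites $y_0,\dots,y_n=b_N$, with $y_0$ the position of an active particle and $y_i/N\to x_0+i(b-x_0)/n$. Measure time in units of $N^2$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time from $\sigma_i$ on at which $y_{i+1}$ is touched.

By \eqref{e:phases}, in every limit point the support of $\rho_s$ contains $I$ for all $s$ simultaneously. So on $\{\sigma_i\le1\}$, every limit in law of $\rho^N_{\sigma_i}$ has support containing $I$. Lemma~\ref{l:seed} holds for all deterministic sequences, so by Skorokhod's representation and the strong Markov property it applies from time $\sigma_i$. Thus during $[\sigma_i,\sigma_i+1]$, except for a time that vanishes in probability, there is an active particle within distance $3\beta N$ of $y_{i+1}$.

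Let $\delta=K\beta^2$. Call a time interval of length $\delta$ \emph{bad} if $y_{i+1}$ is untouched throughout, while an active particle is within distance $3\beta N$ of it at least half of the time. By Lemma~\ref{l:front} and Markov's inequality, for a large universal $K$ an interval is bad with probability at most $1/2$ given the past. Considering $m=\lceil\sqrt n\rceil$ consecutive intervals, we get
\[
\limsup_N\P(\sigma_i\le1,\ \sigma_{i+1}-\sigma_i>m\delta)\le2^{-m}.
\]
Hence $\limsup_N\P(\sigma_n>nm\delta)\le n2^{-m}$. Both $nm\delta$ and $n2^{-m}$ vanish as $n\to\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:hydro}]
Take a limit point of $(\rho^N,a^N)$ and $t>0$. Suppose that, with positive probability, $\rho_0$ does not vanish a.e.\ on $Z=\{w_{2t}=0\}$. By the theorems of Fubini and Lebesgue, there is a deterministic Lebesgue point $x_0$ of $\rho_0$, with $\rho_0(x_0)>0$, which is a density point of $Z$ with probability $\alpha>0$. We may choose it to be a seed or to lie in a component of $O$ with a seed.

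When $x_0$ is a density point of $Z$, \eqref{e:phases} and \eqref{e:w} give, as $\eps\to0$,
\[
\inf_{s\le t}\inf_J\int_J\rho_s\ge\inf_J\int_{J\cap Z}\rho_0=\rho_0(x_0)\eps-o(\eps),\qquad\int_{I_\eps}w_{2t}=o(\eps^3).
\]
Take $c=\rho_0(x_0)/8$ and $\gamma=\eps/2$. For all small $\eps$, the set $\cE$ has probability at least $\alpha/2$. By Lemma~\ref{l:barrier}, along the subsequence,
\[
\liminf_N\P(\tau_{b_N^-}\wedge\tau_{b_N^+}>tN^2)\ge\alpha/2 .
\]
For small $\eps$ this contradicts \eqref{e:trap} if $x_0$ is a seed, and Lemma~\ref{l:spread} otherwise.

So almost surely $\rho_t=\rho_0=0$ a.e.\ on $\{w_t=0\}$ for all $t>0$. Then $a=\rho^2$, and \eqref{e:melt} is the porous medium equation. By uniqueness the limit is deterministic, and Lemma~\ref{l:loceq} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long}]
If $\eta\notin\cF$ has density $\alpha>0$, the constant sequence $\eta^N=\eta$ has profile $\alpha$ and a seed at $0$. Theorem~\ref{t:hydro} applies with $\rho\equiv\alpha$.

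(2) By the ergodic theorem, $\nu$-a.e.\ $\eta\notin\cF$ has a positive density. Take expectations in \eqref{e:loceq} at $t=1$, and integrate against the translation invariant measure $\nu(\cdot\cap\cF^c)$. This gives
\[
\int_{\cF^c}\E_\eta f(\eta_{N^2})\,\nu(d\eta)\to\int_{\cF^c}\mu_{\alpha(\eta)}(f)\,\nu(d\eta)
\]
along any real sequence $N\to\infty$. Frozen configurations do not move.

(1) Let $q_t$ be the law of $\eta_t$. By a diagonal argument, it suffices to show that $\mathcal T=\{t:q_t(f)>\mu_\alpha(f)+\eps\}$ has density zero, for each local $f$ and $\eps>0$. If not, $|\mathcal T\cap[0,N^2]|\ge N^2/C$ along a sequence. Let $\bar q_N$ be the average of $q_t$ over this set, and let $\bar q$ be a weak limit point. By \eqref{e:dirichlet} and convexity, $D^{\Lambda_{2N}}(\bar q_N)\le C/N$. So $\bar q$ is reversible. By \cite{Blondel}, it is a mixture of measures $\mu_\rho$, $\rho\in[0,1]$, and of a measure carried by $\cF$.

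Let $B=\{1,\dots,k\}$ and $\beta<1$. Lemma~\ref{l:blocks}(3) gives $\bar q_N(|M_B-M_{B+r}|)\le C(\beta+k^{-1/2})^{1/2}$ for $1\le r\le\beta N$. By Theorem~\ref{t:hydro}, the average of $M_{B+r}$ over these $r$ tends to $\alpha^2$ in $\bar q_N$-probability. Letting $\beta\to0$, we get $\bar q(|M_B-\alpha^2|)\le Ck^{-1/4}$. As $k\to\infty$, $M_B$ tends to $\rho^2$ under $\mu_\rho$, and it vanishes on $\cF$. Hence $\bar q=\mu_\alpha$, which contradicts the definition of $\mathcal T$.
\end{proof}

\section{Proof of the melting equation (Theorem~\ref{t:limit} and Lemma~\ref{l:loceq})}\label{s:limit}

\subsection{Compactness}

Let $Q=\P(\cdot\,|E_N)$, and let $q_t$ now denote the law of $\eta_{tN^2}$ under $Q$. For $T>0$ and a bounded interval $K$, \eqref{e:dirichlet} gives
\begin{equation}\label{e:budget}
\int_0^TD^{NK}(q_t)\,dt\le C/N .
\end{equation}
Choose $k=k(N)\to\infty$ with $kC_k\le\sqrt N$, and cut $\Z$ into blocks of $k$ sites. Let $U_t(x),V_t(x)$ be the values of $U_B,V_B$ at time $tN^2$, for the block $B$ containing $\lfloor Nx\rfloor$. Summing Lemma~\ref{l:blocks}(1) and (3) over the blocks, we obtain, uniformly in $|y|\le1$,
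\begin{equation}\label{e:blocks}
\E_Q\int_0^T\!\!\int_KV_t\to0,\qquad\E_Q\int_0^T\!\!\int_K|U_t(x+y)-U_t(x)|^2\,dx\,dt\le Cy^2+o(1).
\end{equation}
By \eqref{e:gradient}, for $\varphi\in C_c^\infty$,
\[
\int\varphi\,(\rho^N_t-\rho_0^N)=\int_0^t\frac1N\sum_x\varphi''(x/N)h_x(\eta_{sN^2})\,ds+o(1)+\text{a $\P$-martingale}.
\]
The martingale makes jumps of size $O(N^{-2})$ at rate $O(N^3)$. So its supremum on $[0,T]$ exceeds a fixed $\delta$ with $\P$-probability exponentially small in $N$, and it vanishes in $Q$-probability. Thus $\rho^N$ is tight, with continuous limits.

Let $\Gamma^N=dt\,\delta_{U_t}(du)$, where $u$ ranges over the $[0,1]$-valued functions with the topology of $L^2_{loc}$. By \eqref{e:blocks} and the Kolmogorov--Riesz criterion, these random measures are tight for weak convergence on bounded time intervals.

Let $(\rho,\Gamma)$ be any point in the support of a limit law of $(\rho^N,\Gamma^N)$. Intersect $E_N$ with the event that $(\rho^N,\Gamma^N)$ lies in a slowly shrinking neighborhood of this point. This preserves $\log\P(E_N)=o(N)$. We may therefore assume that $(\rho^N,\Gamma^N)$ converges to the deterministic limit $(\rho,\Gamma)$.

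Write $\Gamma=dt\,\nu_t(du)$, let $\langle\cdot\rangle_t$ be the mean under $\nu_t$, and put $w_t=\int_0^t\langle u^2\rangle_sds$. From \eqref{e:blocks}, Fatou's lemma, and the inequality $\eta(x)+\eta(x+1)\le1+\eta(x)\eta(x+1)$, we get
\begin{equation}\label{e:young}
\rho_t=\rho_0+w_t'',\qquad\int_0^T\Big\langle\int_Ku'^2\Big\rangle_tdt<\infty,\qquad u(\rho_t-u)=0\ \text{ and }\ 2\rho_t\le1+u^2\quad\Gamma\text{-a.e.}
\end{equation}
The product $u\rho_t$ passes to the limit because $u$ carries the strong topology. We take $u$ continuous.

It is enough to prove that
\begin{equation}\label{e:goal}
\rho_t>0\text{ a.e.\ on }\{w_t>0\}\text{ for all }t,\qquad u=\rho_t\one_{\{w_t>0\}}\text{ for $\Gamma$-a.e.\ }(t,u).
\end{equation}
Indeed, $\nu_t$ is then a Dirac mass for a.e.\ $t$, so convergence of $\Gamma^N$ implies convergence of $U_t$ in measure in $t$. Since $U^2$ is the block average of $a^N$, this gives the tightness of $a^N$ and \eqref{e:melt}. The second half of \eqref{e:phases} follows from \eqref{e:young}, because $w_s''=0$ a.e.\ on $\{w_t=0\}$ for all $s\le t$.

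\subsection{The two phases can only meet in vacuum}

\begin{lemma}\label{l:chain}
The map $t\mapsto\rho_t$ is continuous in $L^2_{loc}$. Suppose that $\rho_s$ is locally bounded away from $0$ on an open interval $I$. Then $\rho_t>0$ a.e.\ on $I$ for all $t\ge s$. Moreover, for $\Gamma$-a.e.\ $(t,u)$ with $t>s$, either $u>0$ on $I$ or $u=0$ on $I$.
\end{lemma}

\begin{proof}
We claim that for $\zeta\in C_c^\infty$, $F\in C^2[0,1]$ and all $s<t$,
\begin{equation}\label{e:chain}
\int\zeta F(\rho_t)-\int\zeta F(\rho_s)=-\int_s^t\Big\langle\int\big(\zeta'F'(u)+\zeta F''(u)u'\big)\,2uu'\Big\rangle_rdr .
\end{equation}
Let a superscript $\delta$ denote mollification in space over a radius $\delta$. By \eqref{e:young},
\[
\frac d{dr}\int\zeta F(\rho_r^\delta)=-\Big\langle\int\big(\zeta'F'(\rho_r^\delta)+\zeta F''(\rho_r^\delta)(\rho_r^\delta)'\big)(2uu')^\delta\Big\rangle_r .
\]
Inside the bracket write $(\rho_r^\delta)'=(u')^\delta+(v^\delta)'$ with $v=\rho_r\one_{\{u=0\}}$. The terms without $v$ converge to the right-hand side of \eqref{e:chain} by dominated convergence, since $\rho_r=u$ where $u>0$.

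We have $|(v^\delta)'(x)|\le C/\delta$, and this derivative vanishes unless $u$ has a zero in $J=[x-\delta,x+\delta]$. In that case $\sup_Ju\le\int_J|u'|$, so $|(2uu')^\delta(x)|\le C\int_Ju'^2$. The term with $v$ is thus bounded, for a suitable compact $K$, by
\[
C\int_Ku'^2\,\one\{\operatorname{dist}(\cdot,\{u=0\})\le2\delta\}.
\]
This is dominated, and it tends to $C\int_Ku'^2\one_{\{u=0\}}=0$. So \eqref{e:chain} holds.

With $F(\rho)=\rho^2$, weak continuity in time improves to strong continuity. Next take $F(\rho)=1/(\rho+\eps)$ and $\zeta=\psi^2$ with $\psi\in C_c^\infty(I)$. Use Young's inequality and let $\eps\to0$, to get
\[
\int\frac{\psi^2}{\rho_t}+2\int_s^t\Big\langle\int_{\{u>0\}}\psi^2\Big(\frac{u'}u\Big)^2\Big\rangle_rdr\le\int\frac{\psi^2}{\rho_s}+2(t-s)\int\psi'^2<\infty .
\]
The first term shows $\rho_t>0$ a.e.\ on $I$. The second shows that $\log u$ cannot tend to $-\infty$ at a point of $I$, so no component of $\{u>0\}$ has an endpoint in $I$.
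\end{proof}

\subsection{The fluid phase does not freeze}

Fix $I=(x_0-\lambda,x_0+\lambda)$ and $L=\lfloor\lambda N\rfloor$. Center the boxes $\Lambda_n$ at $\lfloor Nx_0\rfloor$. The total weight of the site $\lfloor Nx\rfloor$ in $\cS_L$ tends to $A(x)=\frac14(1-|x-x_0|/\lambda)_+^2$. Let $\Sigma(\rho)=\int A\,\ent(\rho)$.

\begin{lemma}\label{l:bounds}
\begin{enumerate}
\item Let $q=\alpha\tilde q+(1-\alpha)\hat q$ be a mixture of probability measures, with $\alpha\ge\alpha_0>0$ and $D^{\Lambda_{L+2}}(q)\le1$. Then $\cS_L(\tilde q)/N\ge\tilde q\big(\Sigma(U)-\int_IV\big)-o(1)$.
\item Let $\tilde q_N$ be laws whose mean density at $\lfloor Nx\rfloor$ converges weakly-$*$ to $\varrho(x)$. Fix $m$, and assume that their marginals on the $m$ sites starting at $\lfloor Nx\rfloor$ converge weakly-$*$ to $p(x)$. Then, with $H$ the relative entropy on $m$ sites,
\[
\limsup_N\cS_L(\tilde q_N)/N\le\Sigma(\varrho)-\frac1m\int A(x)\,H\big(p(x)\,|\,\mu_{\varrho(x)}\big)\,dx .
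\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $n\le L$. Let $X=(X_i)$ be the configurations in the blocks contained in $\Lambda_n$, and $[X]=([X_i])$. The defect $\Delta(q)=q(\sum_i\log\#[X_i])-S_q(X|[X])$ is non-negative for every law. By the chain rule, $S_q(X|[X])$ is at least the sum of the conditional entropies in Lemma~\ref{l:blocks}(2). So $\Delta(q)\le CN/k+C_k=o(N)$. Revealing the component of a mixture lowers a conditional entropy by at most $\log2$, so $\alpha\Delta(\tilde q)\le\Delta(q)+\log2$. Therefore $S(\tilde q^{\Lambda_n})\ge\tilde q(\sum_i\log\#[X_i])-o(N)$. Sum over $n$ and use the definition of $V$.

(2) By subadditivity, $S(\tilde q_N^{\Lambda_n})$ is at most $1/m$ times the sum of the entropies of the $m$-site windows in $\Lambda_n$, plus $O(m)$. By concavity, the upper limit is then at most $m^{-1}\int A\,S(p)$. All one-site marginals of $p(x)$ have mean $\varrho(x)$, so $S(p)=m\,\ent(\varrho)-H(p|\mu_\varrho)$.
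\end{proof}

Let $\theta(t)=\nu_t(u>0\text{ on }I)$, and let $t_I$ be the essential infimum of $\{\theta>0\}$.

\begin{lemma}\label{l:nofreeze}
For every $t>t_I$, $\rho_t>0$ a.e.\ on $I$. For a.e.\ $t>t_I$, $\theta(t)=1$.
\end{lemma}

\begin{proof}
For a.e.\ $s$ with $\theta(s)>0$, $\rho_s$ agrees on $I$ with a positive continuous function. So the conclusions of Lemma~\ref{l:chain} hold for $t>t_I$. This proves the first claim, and shows that $1-\theta(t)=\nu_t(u=0\text{ on }I)$ for a.e.\ $t>t_I$.

Fix $t_I<s_0<T$. By continuity, $\kappa=\inf_{[s_0,T]}\int A\rho_t^4>0$. With $C$ as in \eqref{e:entropy}, choose $\delta>0$ so that
\[
|\Sigma(\rho_t)-\Sigma(\rho_s)|+C\delta/\lambda<\kappa/2\qquad\text{whenever }s,t\le T\text{ and }|t-s|\le\delta .
\]
We show that $\theta(s)(1-\theta(t))=0$ for a.e.\ pair $s_0<s<t<T$ with $t-s<\delta$. Iterating in steps of $\delta/2$, and letting $s_0\downarrow t_I$ and $T\to\infty$, then proves the lemma.

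Suppose the contrary, and let $\eps=\kappa/8$. We have $\Gamma^N\otimes\Gamma^N\to\Gamma\otimes\Gamma$. Together with \eqref{e:budget} and \eqref{e:blocks}, this yields $\alpha_0>0$ and deterministic pairs $s_N<t_N$ in the above range such that $D^{\Lambda_{L+2}}(q_{s_N})\le1$ and the event
\[
\tilde E_N=\Big\{\Sigma(U_{s_N})-\int_IV_{s_N}>\Sigma(\rho_{s_N})-\eps,\quad\int_IU_{t_N}^2<\eps\Big\}
\]
has $Q$-probability at least $\alpha_0$. Along a subsequence, $s_N\to s$ and $t_N\to t$. Let $\tilde q_r$ be the law of $\eta_{rN^2}$ given $E_N\cap\tilde E_N$. Lemma~\ref{l:bounds}(1) gives
\[
\liminf\cS_L(\tilde q_{s_N})/N\ge\Sigma(\rho_s)-\eps .
\]
At time $t_N$ apply Lemma~\ref{l:bounds}(2) along a further subsequence, with $m=2$ and $\varrho=\rho_t$. Here $\int_Ip(11)\le\eps$, and Pinsker's inequality gives $\frac12H(p|\mu_{\rho_t})\ge(\rho_t^2-p(11))^2\ge\rho_t^4-2p(11)$. Hence
\[
\limsup\cS_L(\tilde q_{t_N})/N\le\Sigma(\rho_t)-\kappa+\eps .
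\]
But \eqref{e:entropy}, applied to $E_N\cap\tilde E_N$, says that $\cS_L/N$ decreases by at most $C\delta/\lambda+o(1)$ between the two times. Thus $\kappa-2\eps\le\kappa/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
If $w_t(x)>0$, then $\Gamma\{(s,u):s<t,\ u(x)>0\}>0$. Since $u$ is continuous, $x$ lies in an interval $I$ with rational endpoints and $t_I<t$. By Lemma~\ref{l:nofreeze}, $\rho_t>0$ a.e.\ on $\{w_t>0\}$. For $\Gamma$-a.e.\ $(t,u)$ we also get $u>0$ on this set, hence $u=\rho_t$ there. By the definition of $w$, $\langle u^2\rangle=0$ a.e.\ on $\{w=0\}$. This is \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:loceq}]
Let $E_N$ be any events with probability bounded below. Under $Q$ we have $\Gamma^N\to dt\,\delta_{\rho_t}$. Fix $I$ and $0<\delta<t$. By \eqref{e:budget}, \eqref{e:blocks} and Lemma~\ref{l:bounds}(1), there are $s_N\in(t-\delta,t)$ with $\cS_L(q_{s_N})/N\ge\Sigma(\rho_{s_N})-o(1)$. Apply \eqref{e:entropy} and let $\delta\to0$, to get $\liminf\cS_L(q_t)/N\ge\Sigma(\rho_t)$.

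By Lemma~\ref{l:bounds}(2), every weak-$*$ limit of the $m$-site marginals of $q_t$ equals $\mu_{\rho_t(x)}$ a.e.\ on $I$. So the $Q$-mean of the left-hand side of \eqref{e:loceq} converges to the right-hand side. If \eqref{e:loceq} failed, we could take for $E_N$, along a subsequence, a deviation of fixed size and sign. This would be a contradiction.
\end{proof}

\section{Proof of the front estimate (Lemma~\ref{l:front})}\label{s:front}

By reflection, it suffices to treat active particles to the left of $b$. We may also take $L$ larger than a universal constant. The idea is that a corrected position of the last active particle is a submartingale, up to an error paid for by entropy production.

Consider a configuration in which $b$ is untouched. The \emph{front} $P$ is the position of the rightmost active particle to the left of $b$. If there is none, this remains true until $\tau_b$ and there is nothing to prove. Let $d_1\in\{1,2\},d_2,d_3$ be the successive distances between particles, going left from $P$. Let $d_0\ge3$ be the distance from $P$ to the next particle on the right. Missing particles give infinite distances. Define
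\[
\Phi=6(P-b)+12\,\eta\big((P,b]\big)+\psi(d_2,d_1),\qquad
\begin{array}{c|ccc}
\psi&d_2=1&d_2=2&d_2\ge3\\\hline
d_1=1&6&4&3\\
d_1=2&2&0&0
\end{array}
\]
The particles in $(P,b]$ are inactive, so $-6(b-P)\le\Phi\le6-2(b-P)$.

\medskip
\emph{The drift of $\Phi$.} Up to and including time $\tau_b$, only jumps of the front particle and of the next two particles on its left change $\Phi$. Each changes it by at most $6$. The front passes to another particle in just two cases:
\begin{itemize}
\item If $d_1=1$, $d_0=3$ and the front jumps right, then $P$ increases by $3$ and $\Phi$ changes by $6-\psi(d_2,1)$.
\item If $d_1=d_2=2$ and the second particle jumps left, then $P$ decreases by $3$ and $\Phi$ changes by $\psi(d_3,1)-6$.
\end{itemize}
The table gives, for each of the three particles, the sum of rate times increment. A triple lists the values for $d_3=1$, $d_3=2$ and $d_3\ge3$.
\[
\begin{array}{c|c|c|c|c}
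(d_2,d_1)&\text{front}&\text{second}&\text{third}&\cL\Phi\\\hline
(1,1)&2-2\cdot\one_{\{d_0=3\}}&0&(0,-4,-2)&(2,-2,0)-2\cdot\one_{\{d_0=3\}}\\
(2,1)&2&-4&(4,1,2)&(2,-1,0)\\
(3,1)&3&-3&(1,0,0)&(1,0,0)\\
(\ge4,1)&3&-3&0&0\\
(1,2)&-2&4&(0,-4,-2)&(2,-2,0)\\
(2,2)&-2&(3,1,0)&(4,2,2)&(5,1,0)\\
(\ge3,2)&-3&3&0&0
\end{array}
\]
The front particle has one possible jump, of rate $1$. It changes $\Phi$ by at least $2$ in absolute value, unless $(d_2,d_1,d_0)=(1,1,3)$. Let $F=e^{\Phi/L}$. Using $e^x-1\ge x+x^2/4$ for $|x|\le1$, and dropping two positive entries of the table, we get
\begin{equation}\label{e:LF}
\cL F\ge F\Big(\frac1{L^2}+\frac gL\Big),
\end{equation}
where $g$ is the sum of the weights of those of the following words that are present:
\[
\begin{array}{c|ccc|ccccc}
\text{word}&11011&11101&10111&110101&110011&101101&101011&111001\\\hline
\text{weight}&2&2&-2&5&1&-2&-1&-5/2
\end{array}
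\]
Each word is placed with its last letter at $P$, except $111001$, which has its third letter at $P$. The weight of that word has been lowered from $-2$ to $-5/2$ to cover the exceptional case.

The words of length $5$ lie in one class by \eqref{e:connect}, and so do the words of length $6$. The two total weights, $2$ and $1/2$, are strictly positive. This is what makes the error linear in the Dirichlet form.

\medskip
\emph{The error term.} For $y<b$, let $\chi_y$ be the indicator that $\eta(y+1)=\eta(y+2)=0$ and that $(y,b]$ has no active particle. Let $\Phi_y=6(y-b)+12\eta((y,b])$. Both depend only on the sites of $(y,b+2]$, and $\Phi_y\le-2(b-y)$ when $\chi_y=1$. If $b$ is untouched,
\[
Fg=\sum_{y<b}\chi_y\,e^{\Phi_y/L}\sum_\sigma g_\sigma\,\one\{\text{the word $\sigma$ ends at }y\},
\]
where the constant $g_\sigma$ differs from the weight of $\sigma$ by $O(1/L)$.

Let $p$ be a law on words of length $5$ or $6$. For $\sigma,\tilde\sigma$ in one class, $|\sqrt{p(\sigma)}-\sqrt{p(\tilde\sigma)}|^2\le CD^\circ(p)$, so $|p(\sigma)-p(\tilde\sigma)|\le\eps p(\tilde\sigma)+C_\eps D^\circ(p)$. Since the total weight is positive, for small $\eps$ and large $L$ the sum over words of that length satisfies $\sum_\sigma g_\sigma p(\sigma)\ge-CD^\circ(p)$.

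Apply this to the conditional law of the window ending at $y$, given the other sites of $[y-8,b+3]$. For every law $q$ under which $b$ is untouched, we obtain
\begin{equation}\label{e:error}
q(Fg)\ge-C\sum_{j\ge1}e^{-j}D^{[b-jL-8,\,b+3]}(q).
\end{equation}

\medskip
\emph{Conclusion.} Let $E=\{\tau_b>t\}$, which we may assume has positive probability. By \eqref{e:error}, and \eqref{e:dirichlet} with lengths of order $jL+\sqrt t$,
\[
\E\Big[\one_E\int_0^t(Fg)(\eta_s)\,ds\Big]\ge-C\,\P(E)\Big(L+\sqrt t+\log\frac1{\P(E)}\Big)\ge-C(L+\sqrt t).
\]
The process $F(\eta_{s\wedge\tau_b})$ is bounded and makes jumps of size $O(1/L)$ at a bounded rate. Its Dynkin martingale therefore has $L^2$ norm at most $C\sqrt t/L$ at time $t$. Multiply Dynkin's formula by $\one_E$ and use \eqref{e:LF}:
\[
\frac1{L^2}\,\E\Big[\one_E\int_0^tF(\eta_s)\,ds\Big]\le C+\frac{C\sqrt t}L+\frac{C(L+\sqrt t)}L .
\]
Since $F\ge e^{-6}$ when $P\ge b-L$, the lemma follows.\qed

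\end{document}
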